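# $J/\psi$ suppression in Pb+Pb collisions, the limits of a conventional description

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much $J/\psi$ suppression the multiple scattering of a $c\bar c$ pair in cold nuclear matter can add, in nucleus-nucleus collisions, to that seen in $pA$ collisions. The transition probability may be any decreasing function of the relative momentum, absorption is allowed, and all orders of scattering are kept. Three inequalities are derived. (i) The measured $p_T$ broadening limits the growth of the effective absorption cross section with path length, to 2.4 mb at SPS energy. (ii) For all scattering laws that are superpositions of Gaussians, including screened Coulomb scattering, $R_{AB}\ge\frac{27}{32}R_{pA}R_{Bp}$, and the constant is the best possible. (iii) If the pair spectrum is also a superposition of exponentials, the limit in (i) falls to 0.4 mb. With the 400–450 GeV $pA$ reference, the final NA50 data exceed the two limits by 3.6 and 5.4 standard deviations. With the 158 GeV reference of NA60 this test is inconclusive, but (iii) allows only about 1% of additional suppression, where 20–30% is reported.

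## I. Introduction

Suppression of the $J/\psi$ was proposed by Matsui and Satz [1] as a signal of deconfinement. The NA50 collaboration found that the yield in Pb+Pb collisions falls faster with centrality than the absorption measured in $pA$ collisions would imply [2,3]. To interpret the excess, one must know whether cold nuclear matter can become more absorptive as the path length $L$ grows.

In the model of Qiu, Vary and Zhang [4] it does. Scattering shifts the squared relative momentum of the pair, $q^2\to q^2+\varepsilon^2L$, towards the open charm threshold, and the yield falls faster than exponentially. With this model Chaudhuri [5] reproduced the transverse energy ($E_T$) dependence of the NA50 data, and concluded that deconfinement is not required. The model is still discussed alongside the plasma and comover scenarios [6].

Two later studies are closest to the present work. Fujii [7] replaced the shift by a three-dimensional Gaussian random walk. For three transition probabilities he found numerically that $\ln S$, where $S$ is the survival probability, bends upward in $L$ and misses the Pb+Pb point. Glenn, Nagle and Molnar [8] simulated Gaussian kicks in the transverse plane. They pointed out that the same kicks broaden the $p_T$ spectrum, and found that their model cannot fit both the yield and the broadening. We take the transverse random walk and the use of $p_T$ broadening from them.

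These calculations leave the general question open. Upward bending is not a general property of a random walk, as an example below will show. Moreover, most of the suppression could come from absorption or from rare hard kicks, which leave no trace in the $p_T$ of the survivors. Soft scattering would then have to supply only the downward bending.

Our aim is to bound that bending for all such models at once. To our knowledge the bounds, Eqs. (9), (11) and (15), are new. They replace fits with particular functions by conditions that every description of this type must satisfy, and they do not support the conclusion of Ref. [5].

## II. Model

As in Refs. [4,5], production is factorized from formation,

$$\sigma_{NN}^{J/\psi}=\int d^3q\,f(\mathbf q)F(\mathbf q),\tag{1}$$

where $\mathbf q=\mathbf p_c-\mathbf p_{\bar c}=(\mathbf q_T,q_z)$, $f$ is the spectrum of produced pairs, and $F$ is the transition probability, including feed-down.

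We call a function on the transverse plane *decreasing* if it is non-negative, rotationally symmetric and non-increasing in the radius. We assume that $f$ and $F$ are decreasing at each $q_z$. All three forms of $F$ in Ref. [4] have this property. A decreasing function is a positive superposition of indicator functions of concentric discs, and the overlap of two discs shrinks as they are separated. Hence the convolution of two decreasing functions is decreasing.

In the nucleus the pair receives independent transverse kicks, at a rate $\nu(k)\,d^2k$ per unit length, where $\nu$ is any decreasing function. A kick acts on the $c$ or the $\bar c$ with equal probability. It changes $\mathbf q_T$ by $\mathbf k$, and the total transverse momentum, which the $J/\psi$ inherits, by $\pm\mathbf k$. The relative motion is treated non-relativistically. We take the total rate to be finite, but our bounds do not depend on it and so hold also in the diffusion limit. In addition, the pair may be absorbed at any constant rate $\lambda_0\ge0$.

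This description includes coherent eikonal scattering of a colour octet pair at large $N_c$, when the final colour is summed. With Wilson lines $U$ at the positions $x,y$ in the amplitude and $x',y'$ in its conjugate, the Fierz identity gives

$$\sum_a{\rm Tr}\,[U_xt^aU_y^\dagger U_{y'}t^aU_{x'}^\dagger]=\tfrac12{\rm Tr}[U_{x'}^\dagger U_x]\,{\rm Tr}[U_y^\dagger U_{y'}]-\tfrac1{2N_c}{\rm Tr}[U_{x'}^\dagger U_xU_y^\dagger U_{y'}].\tag{2}$$

Up to relative order $1/N_c^2$, the medium average is proportional to $D(x-x')D(y-y')$, with $D(r)=\exp[-\frac L2\int d^2k\,\nu\,(1-e^{i\mathbf k\cdot\mathbf r})]$ for independent scattering centres. This standard result (see, e.g., Ref. [9]) is the Fourier transform of the process just defined.

Let $\mathbf X_L$ be the sum of the kicks over a length $L$. The survival probability is

$$S(L)=e^{-\lambda_0L}\langle h(\mathbf X_L)\rangle,\qquad h(\mathbf X)=\frac{\int d^3q\,f(\mathbf q)F(\mathbf q+\mathbf X)}{\int d^3q\,f(\mathbf q)F(\mathbf q)}.\tag{3}$$

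One further kick $\mathbf k$ multiplies the yield by

$$h_L(\mathbf k)=\frac{\langle h(\mathbf X_L+\mathbf k)\rangle}{\langle h(\mathbf X_L)\rangle}.\tag{4}$$

By the convolution property, $h$ and $h_L$ are decreasing, so $0\le h_L\le1$.

For any function $\psi$, $\frac{d}{dL}\langle\psi(\mathbf X_L)\rangle=\int d^2k\,\nu\,\langle\psi(\mathbf X_L+\mathbf k)-\psi(\mathbf X_L)\rangle$. The effective absorption rate $\lambda=-d\ln S/dL$ therefore obeys

$$\lambda(L)=\lambda_0+\int d^2k\,\nu(k)\,[1-h_L(\mathbf k)],\tag{5}$$

$$\frac{d\lambda}{dL}=\int d^2k\,d^2k'\,\nu(k)\nu(k')\,[h_L(\mathbf k)h_L(\mathbf k')-h_L(\mathbf k+\mathbf k')].\tag{6}$$

The total momentum gained is $\sum_i\pm\mathbf k_i$. The signs are random and do not affect survival, so the cross terms in its square average to zero. For a Poisson process, $\langle\sum_ik_i^2\,h(\mathbf X_L)\rangle=L\int d^2k\,\nu\,k^2\langle h(\mathbf X_L+\mathbf k)\rangle$. The final state contribution to $\langle p_T^2\rangle$ of the *surviving* mesons is then

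$$\Delta(L)=L\int d^2k\,\nu(k)\,k^2\,h_L(\mathbf k).\tag{7}$$

Equations (5)–(7) are exact in the model.

*First bound.* Suppose that, for the values of $q_z$ at which $F$ does not vanish,

$$\nabla_T^2f\ge-4\beta f.\tag{8}$$

Then for any $F$, any $\nu$ and any two lengths,

$$\boxed{\lambda(L)-\lambda(L')\le\beta\,\Delta(L')/L'.}\tag{9}$$

To see this, note that $h_L$ is a positive superposition of translates of $f$, so that $\nabla^2h_L\ge-4\beta h_L\ge-4\beta$. Integrating twice in the radius, from $h_L(0)=1$, gives $1-h_L\le\beta k^2$. Since $h_{L'}\le1$,

$$h_{L'}-h_L\le h_{L'}(1-h_L)\le\beta k^2h_{L'}.$$

Inserting this in Eq. (5) and using Eq. (7), we obtain Eq. (9).

*Second bound.* We now drop Eq. (8), and let the scattering law be any positive superposition of Gaussians,

$$\nu(k)=\int\omega(dx)\,G_x(k),\qquad G_x(k)=\frac{e^{-k^2/x}}{\pi x}.\tag{10}$$

This includes $(k^2+m_g^2)^{-p}$ for every $p>1$, and so screened Coulomb scattering with its hard tail. Then for any $f$ and $F$,

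$$\boxed{S(L_A+L_B)\ge\tfrac{27}{32}\,S(L_A)\,S(L_B).}\tag{11}$$

Under Eq. (10), $\mathbf X_L$ has the distribution $G_V$ with a random variance $V$. The variances $V_A$ and $V_B$ gained on the two parts of the path are independent and add. Since $h$ is decreasing, $h=\int\mu(d\tau)\,\theta(\tau-X^2)$ with a probability measure $\mu$, and

$$\int d^2X\,G_V\,h=\int\mu(d\tau)\,\varphi(V/\tau),\qquad\varphi(t)=1-e^{-1/t}.\tag{12}$$

We first show that, for $x,y\ge0$,

$$J(x,y)\equiv\frac{\varphi(x)\varphi(y)}{\varphi(x+y)}\le\frac{32}{27}.\tag{13}$$

On the diagonal, $J=(1-v)(1+v)^2$ with $v=e^{-1/(2x)}$. Its maximum is $32/27$, at $v=1/3$. On the axes $J=1$. Since $t\varphi(t)$ increases to 1, we have $J\le\varphi(y)(1+y/x)\le1+1/x$, and likewise $J\le1+1/y$. Thus $J\le7/6<32/27$ if $x\ge6$ or $y\ge6$, and the global maximum lies at an interior stationary point.

At such a point $\eta(x)=\eta(y)=\eta(x+y)$, where $\eta(t)=-\varphi'/\varphi=u^2/(e^u-1)$ and $u=1/t$. The function $1/\eta=1/u+1/2+u/6+\cdots$ is strictly convex in $u$, so $\eta$ takes no value more than twice. This forces $x=y$, which proves Eq. (13).

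We apply Eq. (13) at fixed $\tau$ and average over $V_A$ and $V_B$. Both $\langle\varphi(V_A/\tau)\rangle$ and $\langle\varphi(V_B/\tau)\rangle$ increase with $\tau$. By Chebyshev's inequality, the mean of a product of two increasing functions is at least the product of their means. Averaging over $\mu$ then gives Eq. (11).

The constant cannot be improved. Take a very narrow $f$, a step function $F$ and pure diffusion, with $v=1/3$. In this limit $S(L)=8/9$ and $S(2L)=2/3$, and Eq. (11) is an equality. A random walk can thus suppress faster than exponentially, but by at most the fraction $5/32$.

*Third bound.* The last example needs kicks that are large compared with the width of $f$. To use that width, we keep Eq. (10) and take

$$f(\mathbf q)=\int_{0<\beta'\le\beta}m(d\beta')\,e^{-\beta'q^2},\tag{14}$$

with any positive measure $m$. Then for any $F$,

$$\boxed{\frac{d\lambda}{dL}\le0.28\,\beta^2\left[\frac{\Delta(L)}L\right]^2.}\tag{15}$$

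The derivation needs one more property of $\varphi$,

$$-t^2(\ln\varphi)''=K(u)\equiv\frac{u\,(u-2+2e^{-u})}{2\cosh u-2}\le\frac15,\qquad u=1/t.\tag{16}$$

Since $2\cosh u-2\ge u^2+u^4/12+u^6/360$, it is enough to show that

$$u^3/12+u^5/360+[10(1-e^{-u})-4u]\ge0.$$

The bracket is concave, vanishes at $u=0$ and is positive at $u=2.2$. This settles $u\le2.2$. For $2.2\le u\le2.5$ the bracket exceeds $-0.83$, while $u^3/12>0.88$. For $u\ge2.5$ we have $10e^{-u}<0.83$. The remaining polynomial $P=u^3/12+u^5/360-4u+10$ is convex, with $P(3)=0.925$, $P'(3)=-0.625$, and $P''\ge3$ for $u\ge3$. Hence $P\ge0.925-0.625^2/6>0.85$, which proves Eq. (16).

Put $t_0=1/\beta$. In the transverse plane each exponential in Eq. (14) is proportional to $G_{t_0}*G_{1/\beta'-t_0}$. Therefore $h_L$ is the convolution of $G_{t_0}$ with a decreasing function. Decomposing that function into discs gives

$$g(x)\equiv\int d^2k\,G_xh_L=\int\mu_L(d\tau)\,g_\tau(x),\qquad g_\tau(x)=\frac{\varphi((t_0+x)/\tau)}{\varphi(t_0/\tau)},\tag{17}$$

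where $\mu_L$ is a probability measure because $g(0)=1$.

Let $\zeta(x)=x/(t_0+x)$ and $Z=\zeta(x)\zeta(y)$. Equation (16) gives

$$\ln\frac{g_\tau(x+y)}{g_\tau(x)g_\tau(y)}\ge-\frac15\int_0^x\!\!\int_0^y\frac{dx'dy'}{(t_0+x'+y')^2}=\frac15\ln(1-Z).$$

The same ratio is also at least $27/32$. Indeed, $g_\tau$ is the Gaussian average of a decreasing function that equals 1 at the origin, so the proof of Eq. (11) applies to it. For $Z\le0.56$ we have $(1-Z)^{1/5}\ge1-0.28Z$, by concavity and the values at the end points. For $Z\ge0.56$ we have $27/32>1-0.28Z$. Thus

$$g_\tau(x+y)\ge[1-0.28\,\zeta(x)\zeta(y)]\,g_\tau(x)g_\tau(y).\tag{18}$$

Now $-d\ln\varphi/d\ln t=u/(e^u-1)$ lies between 0 and 1 and increases with $t$. This has two consequences. First, $g_\tau(x)$ increases with $\tau$, so by Chebyshev's inequality Eq. (18) holds for $g$ itself. Second, $g'\ge-g/(t_0+x)$. Using $k^2G_x=xG_x+x^2\partial_xG_x$, Eqs. (6) and (7) give

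$$\frac{d\lambda}{dL}\le0.28\left[\int\omega(dx)\,\zeta g\right]^2,\qquad\frac\Delta L=\int\omega(dx)\,(xg+x^2g')\ge t_0\int\omega(dx)\,\zeta g.\tag{19}$$

Together these prove Eq. (15).

The constant in Eq. (15) cannot be lowered below $K(3)\simeq0.18$. That value is reached for diffusion at small $L$, with a single exponential $f$ and $F\propto\theta(3t_0-q_T^2)$.

*The value of $\beta$.* We now check that the leading order spectrum of Refs. [4,5], taken isotropic and at a fixed QCD scale, is decreasing and satisfies Eq. (8). Let $M=2m_c=3$ GeV, $Q^2=M^2+q^2$, $\gamma=M^2/Q^2$ and $z=1-\gamma$. Each subprocess contributes

$$f\propto H\,\Phi,\qquad H=\gamma^{5/2}B(z),\tag{20}$$

where $\Phi$ is the parton luminosity. On functions of $q^2$, $\frac14\nabla_T^2=\partial_{q^2}+q_T^2\,\partial_{q^2}^2$.

For quark annihilation $B=1+\gamma/2$. Then $H$ is decreasing and convex in $q^2$, and $-\nabla_T^2H/4H\le17/(6M^2)$.

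For gluon fusion,

$$B=\Big(1+\gamma+\frac{\gamma^2}{16}\Big)\frac1{\sqrt z}\ln\frac{1+\sqrt z}{1-\sqrt z}-\frac74-\frac{31}{16}\gamma=\sum_{n\ge0}b_nz^n.$$

Here $b_0=7/16$ and $b_1=17/16$. For $n\ge2$, $b_n=(2j^2+1)/[j(j+2)(j+4)]$ with $j=2n-3$. The $b_n$ are positive and decrease from $n=1$ onward, and $b_1<\frac52b_0$. Hence $(n+1)b_{n+1}\le(n+\frac52)b_n$ for all $n$, and $p\equiv\gamma B'/B$ lies in $[0,\frac52]$. It follows that $H$ is decreasing. Since $B''\ge0$,

$$-\frac{\nabla_T^2H}{4H}\le\frac\gamma{M^2}\left[\frac52-p+\frac{q_T^2}{q^2}\,z\Big(7p-\frac{35}4\Big)\right]\le\frac5{2M^2}.$$

The last step is checked at $p=0$ and $p=5/2$, using $z\gamma\le1/4$.

At a fixed scale $\Phi$ depends only on $Q^2/s$, so it can be estimated from the measured energy dependence of the $J/\psi$ cross section. For both subprocesses we use $\Phi\propto(1-Q/\sqrt s)^N$, with $N=12.8$ [3] and $\sqrt s=17.3$ GeV. This is convex in $q^2$, with logarithmic slope $-N/[2Q(\sqrt s-Q)]$. The slope is at most $0.15$ GeV$^{-2}$ in magnitude for $Q\le\sqrt s-M$.

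For larger $Q$, the open charm threshold in $F$ requires $q_z^2<5$ GeV$^2$, so that $q_T^2>190$ GeV$^2$. There $\Phi''\ge(0.13\ {\rm GeV}^{-2})|\Phi'|$, and $\nabla_T^2\Phi\ge0$.

Finally $\nabla_TH\cdot\nabla_T\Phi\ge0$, and Eq. (8) is linear in $f$. It therefore holds with $\beta=0.32+0.15$ GeV$^{-2}$, which we round up to

$$\beta=0.5\ {\rm GeV}^{-2}.\tag{21}$$

The first two bounds thus apply to this spectrum as it stands. For the third, Eq. (14) is an additional parametrization, since Eq. (20) is not exactly of that form. We use the same $\beta$, which exceeds the logarithmic slope of Eq. (20) for all $Q<14$ GeV.

## III. $E_T$ dependence of the suppression in Pb+Pb collisions

At the SPS, $\langle p_T^2\rangle$ of the $J/\psi$ grows linearly with $L$. The common slope, from $pA$ to peripheral Pb+Pb collisions, is $a=0.081\pm0.003$ GeV$^2$/fm, and the growth is no faster in central collisions [10]. Part of it is due to initial state scattering, so we take $\Delta(L)\le aL$. With $\rho_0=0.17$ fm$^{-3}$, Eqs. (9) and (15) become

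$$\frac{\lambda(L)-\lambda(L')}{\rho_0}\le2.4\ {\rm mb},\qquad\frac{d\lambda}{dL}\le4.6\times10^{-4}\ {\rm fm}^{-2}.\tag{22}$$

The shift prescription behaves quite differently. For a flat $f$, the linear $F$ of Ref. [5] and $\varepsilon^2=0.225$ GeV$^2$/fm, it gives $S=(1-L/L_m)^{5/2}$ with $L_m=22$ fm. Then $d\lambda/dL\ge5\times10^{-3}$ fm$^{-2}$, eleven times the second limit. Yet by Eq. (3), kicks do not change a flat spectrum at all. The shift obtains its bending by emptying the region $q^2<\varepsilon^2L$, which random kicks refill.

Each data sample contains a distribution of path lengths. We approximate it as $\xi L$, where $L$ is the mean length of the sample and $\xi$ has a fixed distribution with unit mean. The usual single-length approximation is the case $\xi=1$. Sharp spheres give $\langle\xi^2\rangle=1.42$ in $pA$ and $1.22$ in central $AA$ collisions, and we allow $\langle\xi^2\rangle\le1.5$. As in Ref. [3], nuclear effects on the parton densities are counted in the effective absorption.

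The $J/\psi$ to Drell-Yan ratio is $r\propto\langle S(\xi L)\rangle$. Its slope $\Lambda=-d\ln r/dL$ obeys

$$\Lambda=\langle\xi\lambda\rangle_S\le\sup\lambda,\qquad\frac{d\Lambda}{dL}=\langle\xi^2\lambda'\rangle_S-{\rm Var}_S(\xi\lambda)\le0.28\,\beta^2a^2\langle\xi^2\rangle.\tag{23}$$

The subscript denotes weighting with $S(\xi L)$. As $S$ decreases, this weighting can only lower the moments of $\xi$.

Let $\sigma_{pA}$ be the absorption cross section from a Glauber fit to $pA$ data. At some length $\lambda\le\rho_0\sigma_{pA}$, since otherwise every target would be more suppressed than the fit. Also, by Eq. (23), the slope of the fitted $pA$ curve is at most $\rho_0\sigma_{pA}$.

Let $\rho_0\sigma_{\rm PbPb}$ be the slope of a straight line fitted to $-\ln r$ in Pb+Pb collisions. It is a weighted mean of $\Lambda$ over lengths from the end of the $pA$ range up to 9.5 fm. Equations (22) and (23) then give

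$$\sigma_{\rm PbPb}-\sigma_{pA}\le\begin{cases}2.4\ {\rm mb}&\text{from Eq. (9)},\\0.4\ {\rm mb}&\text{from Eq. (15)}.\end{cases}\tag{24}$$

This test does not involve the relative normalization of the $pA$ and Pb+Pb data.

**Table I.** The final NA50 Pb+Pb data, from Tables 1 and 5 of Ref. [3]. The errors are statistical. Systematic errors are reported there to be negligible.

| $E_T$ (GeV) | $L$ (fm) | $r$ |
|---|---|---|
| 3–15 | 4.44 | 26.6 ± 3.0 |
| 15–25 | 5.94 | 23.5 ± 2.1 |
| 25–35 | 6.84 | 23.5 ± 2.0 |
| 35–45 | 7.51 | 18.3 ± 1.3 |
| 45–55 | 8.02 | 16.5 ± 1.1 |
| 55–65 | 8.43 | 16.0 ± 1.1 |
| 65–75 | 8.76 | 15.3 ± 1.0 |
| 75–85 | 9.02 | 14.4 ± 1.0 |
| 85–95 | 9.22 | 12.7 ± 0.8 |
| 95–105 | 9.38 | 13.0 ± 0.9 |
| 105–150 | 9.48 | 11.2 ± 0.8 |

With $w=(r/\delta r)^2$, $l=L/{\rm fm}-8$ and $Y=\ln r-2.8$, Table I gives $\sum w=2075$, $\sum wl=575$, $\sum wl^2=3353$, $\sum wY=-85.9$ and $\sum wlY=-596$. The least squares slope is $0.179\pm0.018$ fm$^{-1}$, with $\chi^2\simeq10$ for 9 degrees of freedom. Thus

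$$\sigma_{\rm PbPb}=10.5\pm1.0\ {\rm mb}.\tag{25}$$

If the two classes above 95 GeV are omitted, where $E_T$ fluctuations matter, the result is $9.7\pm1.2$ mb.

Refs. [4,5] use one set of nuclear parameters at all SPS energies. Under that assumption the reference is $\sigma_{pA}=4.18\pm0.35$ mb, measured at 400–450 GeV [3], and

$$\sigma_{\rm PbPb}-\sigma_{pA}=6.4\pm1.1\ {\rm mb}.\tag{26}$$

Counting experimental errors only, this exceeds the two limits in Eq. (24) by 3.6 and 5.4 standard deviations. Without the last two classes the figures are 2.6 and 4.2. Within the model, no choice of transition probability, scattering law or absorption rate removes the discrepancy.

NA60 later measured a larger value at 158 GeV, $\sigma_{pA}=7.6\pm0.7\pm0.6$ mb [11]. With this reference the difference is $2.9\pm1.4$ mb. It is compatible with the first limit and 1.8 standard deviations above the second, so the slope alone is not decisive. Using the normalization as well, NA60 finds 20–30% of anomalous suppression in central Pb+Pb collisions, with a 12% global uncertainty [11].

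That estimate multiplies the survival probabilities in the two nuclei, which is the step that Refs. [4,5] call into question. Integrating Eq. (15) twice gives

$$\frac{S(L_A+L_B)}{S(L_A)S(L_B)}\ge\exp(-0.28\,\beta^2a^2L_AL_B)\simeq0.99\tag{27}$$

for $L_A=L_B=4.75$ fm, the mean lengths in the most central class. With either reference, multiple scattering of the pair can therefore lower the baseline by only about 1%.

## IV. Prediction for collider energies

Equation (11) contains no parameter, and its proof used only that the variances gained in the two nuclei are independent. It can therefore be applied at RHIC and the LHC without knowing the spectrum or the broadening.

Let each nucleus supply a variance $V$ and a weight $W\ge0$ that is independent of $\mathbf q$. The weight represents shadowing and absorption. Both $V$ and $W$ may depend in any way on the production point in that nucleus and on the rapidity. In the cross section integrated over impact parameter, the production points in the two nuclei are independent. Hence

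$$R_{AB}=\int\mu(d\tau)\,\Big\langle W_AW_B\,\varphi\Big(\frac{V_A+V_B}\tau\Big)\Big\rangle.$$

Equation (13) and Chebyshev's inequality apply as before. For identical nuclei, with any density profile,

$$R_{AA}(y)\ge\tfrac{27}{32}\,R_{pA}(y)\,R_{pA}(-y).\tag{28}$$

A minimum bias measurement below this limit cannot be explained by such cold matter effects. For O+O collisions, where p+O results now exist, the test requires data in the reversed O+p configuration [12].

The very strong suppression predicted for RHIC in Ref. [5] involves a term in the path length proportional to the product of the two nuclear thicknesses. Scattering in one nucleus then depends on the other, and Eq. (28) does not apply. It also does not cover the mutual boosting of saturation scales [13], or colour singlet production through gluon exchange with both nuclei [14]. A violation of Eq. (28) would point to mechanisms of this kind or to the produced medium.

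## V. Summary

We have derived three bounds on $J/\psi$ suppression by multiple scattering and absorption of the $c\bar c$ pair, valid for every decreasing transition probability. The growth of the effective absorption rate with path length is limited by the $p_T$ broadening of the surviving mesons. The limit is linear in the broadening for a general scattering law. It is quadratic when the scattering law and the pair spectrum are superpositions of Gaussians. For such scattering laws and any decreasing spectrum, the nucleus-nucleus survival probability is at least $27/32$ of the product of the two $pA$ values, and this constant is sharp.

The inequalities are exact in the model. Their application to data uses the estimate of $\beta$, the scaling approximation for path lengths and, for the stronger limit, the parametrization in Eq. (14). Corrections of order $1/N_c^2$, colour dependent formation and non-exponential effects of energy loss are not included.

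Within these assumptions, a description of the NA50 $E_T$ dependence needs a $pA$ absorption cross section of at least about 8 mb, or about 10 mb with the stronger limit. The value measured at 400–450 GeV is far below both. The value measured at 158 GeV is not excluded by the slope, but multiple scattering of the pair cannot supply the anomalous suppression that remains with it. These results do not establish deconfinement, since they say nothing about comovers or other effects of the produced matter.
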